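\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\palp}{p_t^{(\alpha)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The heat trace determines the potential]{The heat trace of a periodic fractional Schr\"odinger operator determines the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves the inverse problem for the heat trace of periodic fractional Schr\"odinger operators of irrational order. If $0<\alpha<2$ is irrational, then in every dimension the heat trace per unit volume of $(-\Delta)^{\alpha/2}+V$ determines an arbitrary bounded real periodic potential $V$ up to a rigid motion. The periods need not be known, and the large-time expansion of the trace already suffices. For $\alpha=2$ the statement is false, by the work of McKean and van Moerbeke. For rational orders, except $\alpha=1$ on the line, and for relativistic stable processes, we prove uniqueness from the Floquet spectrum.
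\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A central purpose of heat trace asymptotics is to find out how much of an operator can be read from its spectrum. For $-\Delta+V$ with a decaying potential, the first small-time coefficients were found by Colin de Verdi\`ere \cite{CdV} and van den Berg \cite{vdB}, and a formula for all of them by Ba\~nuelos and S\'a Barreto \cite{BSB}. Such coefficients have served to produce scattering resonances \cite{BSB} and to prove compactness of isospectral sets of potentials \cite{Don}; see the survey \cite{DH}. They do not identify the potential. In the periodic case on the line, McKean and van Moerbeke \cite{MvM} showed that the entire spectrum fails to do so, and that isospectral potentials fill out the invariant tori of the KdV flows.

Let $0<\alpha<2$, $H_\alpha=(-\Delta)^{\alpha/2}$ and $H_V=H_\alpha+V$ on $\R^d$, with heat kernels $\palp(x-y)$ and $p_t^{H_V}(x,y)$. Continuing work of Ba\~nuelos and Y\i ld\i r\i m Yolcu \cite{BY}, Acu\~na Valverde \cite{AV} proved that for $V\in\mathcal S(\R^d)$, $J\ge2$ and $1\le M<\frac{d+\alpha}2$,
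\begin{align}\label{AV}
\frac{\Tr(e^{-tH_V}-e^{-tH_\alpha})}{\palp(0)}={}&-t\int_{\R^d}V+\sum_{j=2}^J\sum_{n=0}^{M-1}(-1)^{n+j}C^{(\alpha)}_{n,j}(V)\,t^{\frac{2n}\alpha+j}\\
&+\cO\big(t^{\min\{J+1,\,2+2M/\alpha\}}\big),\qquad t\downarrow0.\nonumber
\end{align}
For $\alpha=2$ all terms with the same $n+j$ merge, whereas for irrational $\alpha$ no two terms do. This suggests that a stable process hears more of $V$ than Brownian motion does. We show that, for periodic potentials, it hears everything. The numbers $C^{(\alpha)}_{n,j}(V)$ cannot show this. They are integrals of local expressions, and they do not change when separated pieces of $V$ are moved relative to each other. We use instead a companion of \eqref{AV} for large times.

Let $\cP$ be the class of real $V\in L^\infty(\R^d)$ which are periodic with respect to some lattice of full rank. If $Q$ is a period cell, the heat trace per unit volume is
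\begin{equation}\label{trace}
\cZ_V(t)=\frac1{|Q|}\int_Qp_t^{H_V}(x,x)\,dx=\int_\R e^{-t\lambda}\,dN_V(\lambda),
\end{equation}
where $N_V$ is the integrated density of states. We write $E_V$ for the bottom of the spectrum of $H_V$.

\begin{thm}\label{main}
Let $d\ge1$, $0<\alpha<2$ and $V,W\in\cP$. Put $\kappa=\frac2\alpha-1$.
\begin{itemize}
\item[(a)] With the constants $b^{(\alpha)}_{n,j}(V)$ defined in \eqref{coeff}, we have for every $J>0$
\begin{equation}\label{expansion}
e^{tE_V}\frac{\cZ_V(t)}{\palp(0)}=\sum_{\substack{n,j\ge0\\ n\kappa+j<J}}b^{(\alpha)}_{n,j}(V)\,t^{-n\kappa-j}+\cO(t^{-J}),\qquad t\to\infty.
\end{equation}
\item[(b)] If $\alpha$ is irrational, the following are equivalent.
\begin{itemize}
\item[(i)] $\cZ_V(t)=\cZ_W(t)$ for all $t>0$.
\item[(ii)] $N_V=N_W$ on $(-\infty,E_V+\varepsilon)$ for some $\varepsilon>0$.
\item[(iii)] $E_V=E_W$ and $b^{(\alpha)}_{n,j}(V)=b^{(\alpha)}_{n,j}(W)$ for all $n,j\ge0$.
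\item[(iv)] $W(x)=V(Ox+x_0)$ a.e., for some orthogonal $O$ and some $x_0\in\R^d$.
\end{itemize}
\end{itemize}
\end{thm}

Thus one function of one variable determines a function of $d$ variables. There is no assumption of smoothness, smallness, symmetry or genericity, and the period lattices of $V$ and $W$ are not assumed to be related. For $\alpha=2$, (i) does not imply (iv) in any dimension. Indeed, a Hill potential with two open gaps lies on a two-dimensional torus of potentials with the same density of states \cite{MvM}, and these can be regarded as functions of $x_1$ on $\R^d$.

For the Laplacian in dimension $d\ge2$, the uniqueness theorems that begin with Eskin, Ralston and Trubowitz \cite{ERT} use eigenvalues at specified quasi-momenta and concern restricted classes of potentials; see \cite{Kuc,Vel}. For fractional operators, the high energy expansion of $N_V$ is due to Morozov, Parnovski and Shterenberg \cite{MPS}. Ghosh, Salo and Uhlmann \cite{GSU} showed that nonlocality helps in the Calder\'on problem, where the datum is an operator. We know of no earlier theorem recovering a general potential from its heat trace or density of states.

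If the eigenvalues at individual quasi-momenta are given, then $\alpha$ may be rational. We can then also treat relativistic operators such as $\sqrt{-\Delta+m^2}-m+V$.

\begin{thm}\label{floquet}
Let $d\ge1$, $0<\alpha<2$ and $m\ge0$, with $(d,\alpha,m)\ne(1,1,0)$. Put $H_{\alpha,m}=(-\Delta+m^{2/\alpha})^{\alpha/2}-m$, and let $V,W\in\cP$ have a common period lattice. Suppose that $H_{\alpha,m}+V$ and $H_{\alpha,m}+W$ have the same Floquet eigenvalues, with multiplicity, at each quasi-momentum in a nonempty open set. Then $W(x)=V(\pm x+x_0)$ a.e., for some choice of sign and some $x_0$.
\end{thm}

Both results are reduced to the following statement on Fourier coefficients. It says in particular that a stationary determinantal process on $\Z^d$, in the sense of Lyons and Steif \cite{LS}, determines its symbol up to translation and reflection.

\begin{thm}\label{toeplitz}
Let $V,W\in\cP$ have a common period lattice. If the matrices $(\widehat V(\gamma-\gamma'))$ and $(\widehat W(\gamma-\gamma'))$, indexed by the dual lattice, have equal corresponding principal minors, then $W(x)=V(\pm x+x_0)$ a.e., for some choice of sign and some $x_0$.
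\end{thm}

The mechanism behind Theorem \ref{main} is that the diagonal entries $|k-\gamma|^\alpha$ of the Floquet matrix are branched functions of $k$. The expansion \eqref{expansion} determines certain averages over the spheres $|k|=r$ of functions of these entries. We continue the averages in $r$. The monodromy at the radii $r=|\gamma|$ allows us to treat the entries as independent variables, up to permutations of frequencies of equal length, and this yields the principal minors.

Several ingredients come from elsewhere. The analysis of the lowest band is in the spirit of Birman and Suslina \cite{BS} and, for L\'evy-type operators, of Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ}. The spherical caps of \S\ref{sec:means} are explicit vanishing cycles in the sense of Picard--Lefschetz theory \cite{Pham}, although no result of that theory is needed. Theorem \ref{toeplitz} rests on a theorem of Loewy \cite{Loe} on finite matrices. We do not know whether Theorem \ref{main}(b) holds for rational $\alpha<2$, and our method does not apply to decaying potentials.

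In \S\ref{sec:prelim} we set up the Floquet decomposition, and in \S\ref{sec:band} we express $N_V$ near $E_V$ through spherical means. The continuation of these means is carried out in \S\ref{sec:means} and applied in \S\ref{sec:minors}. Theorems \ref{toeplitz}, \ref{main} and \ref{floquet} are proved in \S\ref{sec:toeplitz}, \S\ref{sec:proof} and \S\ref{sec:rel}, respectively.

\section{Stable processes and periodic potentials.}\label{sec:prelim}

The kernel $\palp$ is the transition density of the symmetric $\alpha$--stable process, and
\begin{equation}\label{p0}
\palp(0)=v_d\,\Gamma(1+d/\alpha)\,t^{-d/\alpha},\qquad v_d=(2\pi)^{-d}\,|\{x\in\R^d:|x|<1\}|.
\end{equation}
For $V\in\cP$, fix a period lattice with cell $Q$. Let $\Lambda=\Lambda_V$ be the dual lattice, so that $V(x)=\sum_{\gamma\in\Lambda}\widehat V(\gamma)e^{i\gamma\cdot x}$. The matrix $T_V=(\widehat V(\gamma-\gamma'))$ is a bounded Hermitian operator on $\ell^2(\Lambda)$. We write $T_V[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $T_V[X]=T_V[X,X]$. The \emph{graph of $V$} has an edge between $\gamma\neq\gamma'$ whenever $\widehat V(\gamma-\gamma')\ne0$. The component of $0$ in this graph is the group $G_V\subset\Lambda$ generated by the support of $\widehat V$.

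On Bloch waves $u(x)=\sum_\gamma c_\gamma e^{i(\gamma-k)\cdot x}$, $k\in\R^d$, the operator $H_V$ acts as
\[
H(k)=\diag\big(|k-\gamma|^\alpha\big)_{\gamma\in\Lambda}+T_V .
\]
This operator has compact resolvent. Its eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$, the Floquet eigenvalues, are continuous and $\Lambda$-periodic in $k$. The usual direct integral decomposition (see \cite{Kuc}) gives \eqref{trace} with
\begin{equation}\label{ids}
N_V(\lambda)=(2\pi)^{-d}\sum_{j\ge1}\big|\{k\in\R^d/\Lambda:\lambda_j(k)<\lambda\}\big| .
\end{equation}

\begin{lem}\label{ground}
We have $\lambda_1(0)=E_V$, and $\lambda_1(k)>E_V$ for $k\notin\Lambda$. Every eigenvector of $H(0)$ with eigenvalue $E_V$ has $c_0\ne0$. In particular, this eigenvalue is simple.
\end{lem}

\begin{proof}
By Parseval's identity, the quadratic form of $H(k)$ on Bloch waves, normed in $L^2(Q)$, is
\[
\mathcal E(u)=c_{d,\alpha}\int_Q\int_{\R^d}\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dy\,dx+\int_QV|u|^2,\qquad c_{d,\alpha}>0.
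\]
Since $|u|$ is periodic, $\mathcal E(u)\ge\mathcal E(|u|)\ge\lambda_1(0)\|u\|^2$. Equality forces $u(x)\overline{u(y)}\ge0$ a.e., so that $u$ is a constant multiple of a nonnegative function. If $u\ne0$, it is then periodic and has nonzero mean.
\end{proof}

\section{Heat trace in terms of the lowest band.}\label{sec:band}

Let $H'(k)$ be $H(k)$ with the row and column $\gamma=0$ removed, and let $v=(\widehat V(\gamma))_{\gamma\ne0}$. By Lemma \ref{ground}, the lowest eigenvalue of $H'(0)$ exceeds $E_V$. For small $k\in\C^d$, the functions $((k-\gamma)\cdot(k-\gamma))^{\alpha/2}/|\gamma|^\alpha$, $\gamma\neq0$, are holomorphic and uniformly close to $1$. Hence the Schur complement
\begin{equation}\label{h}
h(k,\lambda)=h_V(k,\lambda)=\widehat V(0)-\lambda-v^*(H'(k)-\lambda)^{-1}v
\end{equation}
is holomorphic near $\{0\}\times(-\infty,E_V]$ in $\C^{d+1}$. It is even in $k$, because the antiunitary map $(c_\gamma)\mapsto(\overline{c_{-\gamma}})$ fixes $v$ and intertwines $H'(k)$ and $H'(-k)$ for real $k$. For real $(k,\lambda)$ near $(0,E_V)$,
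\begin{equation}\label{sublevel}
\lambda_1(k)<\lambda\iff|k|^\alpha+h(k,\lambda)<0 .
\end{equation}
Moreover $h(0,E_V)=0$, and $\partial_\lambda h(0,\lambda)\le-1$ for $\lambda\le E_V$. Therefore
\[
h(0,\lambda)=(E_V-\lambda)\mu(\lambda),
\]
with $\mu$ analytic and positive on an open interval containing $(-\infty,E_V]$.

We denote by $\langle\,\cdot\,\rangle$ the average over $\omega\in S^{d-1}$, and by $[r^n]f$ the coefficient of $r^n$ in the Taylor series of $f$ at $0$. For $n\ge0$ and $\lambda<E_V$ set
\begin{equation}\label{In}
I_n^V(\lambda)=[r^{2n}]\big\langle h_V(r\omega,\lambda)^{s_n}\big\rangle,\qquad s_n=\frac{d+2n}\alpha .
\end{equation}

\begin{prop}\label{bottom}
There are $C,\eta_0>0$ and real-analytic functions $\cA_n=\cA_n^V$ on $(-\infty,E_V+\eta_0)$, holomorphic and bounded by $C^{n+1}$ in the disc $|\lambda-E_V|<\eta_0$, such that
\begin{align}
I^V_n(\lambda)&=(-1)^n(E_V-\lambda)^{s_n-n}\cA_n(\lambda)&&\text{for }\lambda<E_V,\label{IA}\\
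N_V(E_V+\eta)&=v_d\sum_{n\ge0}\frac d{d+2n}\,\eta^{s_n-n}\cA_n(E_V+\eta)&&\text{for small }\eta>0.\label{NA}
\end{align}
\end{prop}

\begin{proof}
Write $\lambda=E_V+\eta$ and define
\[
\cA_n(\lambda)=\eta^n\mu(\lambda)^{s_n}\,[r^{2n}]\Big\langle\Big(\frac{h(r\omega,\lambda)}{h(0,\lambda)}\Big)^{s_n}\Big\rangle .
\]
Then \eqref{IA} holds. Since $h$ is even in $k$, there are $c,\eta_0>0$ such that
\begin{equation}\label{half}
\Big|\frac{h(r\omega,\lambda)}{h(0,\lambda)}-1\Big|\le\frac12\qquad\text{for complex $r,\eta$ with } 0<|\eta|\le\eta_0,\ |r|^2\le c|\eta| .
\end{equation}
Cauchy's estimate gives $|\cA_n|\le C^{n+1}$, so the singularity at $\eta=0$ is removable.

Now let $\eta>0$ be small. By Lemma \ref{ground} and compactness, only $j=1$ and $k$ in a prescribed small neighborhood of $0$ contribute to \eqref{ids}. If $k$ is in this neighborhood and $|k|^2\ge c\eta$, then $|h(k,\lambda)|\le C|k|^2<|k|^\alpha$. By \eqref{sublevel}, such $k$ do not contribute.

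Fix $\omega$. By \eqref{half}, the function $\varphi(y)=(-h(\sqrt y\,\omega,\lambda))^{2/\alpha}$ is holomorphic and zero-free for $|y|\le c\eta$, where $|\varphi|\le C\eta^{2/\alpha}<c\eta$. By Rouch\'e's theorem, the equation $y=\varphi(y)$ has exactly one root $y(\omega)$ in this disc. The root is positive by the intermediate value theorem. The set \eqref{sublevel} is thus $\{r\omega:r^2<y(\omega)\}$, and $N_V(\lambda)=v_d\langle y(\omega)^{d/2}\rangle$. Lagrange's formula \cite[\S7.32]{WW} states that
\[
f(y(\omega))=f(0)+\sum_{n\ge1}\frac1n[y^{n-1}](f'\varphi^n)
\]
for $f$ holomorphic on the closed disc. Taking $f=\varphi^{d/2}$, we get
\[
y(\omega)^{d/2}=\sum_{n\ge0}\frac d{d+2n}[y^n]\varphi^{n+d/2}=\sum_{n\ge0}\frac d{d+2n}[r^{2n}]\big(-h(r\omega,\lambda)\big)^{s_n}.
\]
The convergence is uniform in $\omega$, and averaging gives \eqref{NA}.
\end{proof}

\section{Continuation of spherical means.}\label{sec:means}

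In this section $\alpha$ is irrational, so $q=e^{i\pi\alpha}$ is not a root of unity. Fix $\rho>0$ and a finite set $B\subset\{x\in\R^d:0<|x|<\rho\}$. Let $R_1<\dots<R_L$ be the lengths of its elements, and put $R_0=0$ and $R_{L+1}=\rho$. Let $\mathfrak S$ be the group of all permutations of $B$ that preserve length. For $k\in\C^d$ we write $k^2=k_1^2+\dots+k_d^2$. The set
\[
\Omega=\{k\in\C^d:\ |k|<\rho,\ (\tau k-x)^2\ne0\text{ for all }\tau\in[0,1]\text{ and }x\in\R^d,\ |x|\ge\rho\}
\]
is open, bounded and star-shaped, and it contains the real ball of radius $\rho$. For $|x|\ge\rho$, the function $|k-x|^\alpha$ has a holomorphic extension $z_x(k)$ from that ball to $\Omega$.

For a bounded holomorphic function $u$ on $\Omega$ and a multi-index $\m=(m_\gamma)_{\gamma\in B}$ of nonnegative integers, put
\[
M_{\m}u(r)=\Big\langle u(r\omega)\prod_{\gamma\in B}|r\omega-\gamma|^{\alpha m_\gamma}\Big\rangle,\qquad0\le r<\rho .
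\]
Finally, let $D=(d+r\partial_r)/\alpha$ and $\binom Dp=D(D-1)\cdots(D-p+1)/p!$. Note that $Dr^{2n}=s_nr^{2n}$. The purpose of this section is to prove the following separation result.

\begin{prop}\label{separation}
There is $\varepsilon=\varepsilon(B,\rho,\alpha)>0$ with the following property. Let $u_{\m,p}$, $p\geq0$, be holomorphic on $\Omega$, with $|u_{\m,p}|\le C\varepsilon^{|\m|+p}$ for some $C$. If
\begin{equation}\label{hyp}
\sum_{\m}\sum_{p\ge0}\binom DpM_{\m}u_{\m,p}(r)=0
\end{equation}
near $r=0$, then the same identity holds with $\m$ restricted to any one orbit of $\mathfrak S$.
\end{prop}

We first record where the factors can be continued. Let $e,e'\in\R^d$ be orthonormal, let $r,\theta\in\C$, and put
\begin{equation}\label{k}
k=r(e\cos\theta+e'\sin\theta),\qquad a=re^{i\theta},\qquad b=re^{-i\theta}.
\end{equation}
If $d=1$, we take $\theta=0$ and $e'=0$. For real $x\ne0$, set $w=x\cdot(e+ie')/|x|$ and $P(a,b)=1-\bar wa-wb+ab$. Then
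\begin{equation}\label{factor}
(k-x)^2=|x|^2P\Big(\frac a{|x|},\frac b{|x|}\Big)=r^2P\Big(\frac{|x|}b,\frac{|x|}a\Big).
\end{equation}
Since $|w|\le1$, we have $|\bar w-b|\le|1-wb|\neq0$ for $|b|<1$. Hence $P=(1-wb)-a(\bar w-b)$ has no zeros in the open unit bidisc, and $P^{\alpha/2}$ has a bounded holomorphic branch there with value $1$ at the origin. Consequently, $|k-x|^\alpha$ continues as $|x|^\alpha P^{\alpha/2}$ to $|a|,|b|<|x|$, and as $r^\alpha P^{\alpha/2}$ to $|a|,|b|>|x|$. Also, as $2|k|^2=|a|^2+|b|^2$, we have $k\in\Omega$ whenever $|a|,|b|<\rho$.

Call a holomorphic function built from $(\m,u)$ \emph{controlled} if, on each compact subset of its domain, it is bounded by $K^{1+|\m|}\sup_\Omega|u|$ with $K$ independent of $\m$ and $u$. Take $\theta=0$ and $e=\omega$ above. We see that the restriction of $M_{\m}u$ to $(R_l,R_{l+1})$ extends to a controlled function $M^l$ on the universal cover of the annulus $R_l<|r|<R_{l+1}$, or on the disc $|r|<R_1$ if $l=0$. The substitution $\omega\mapsto-\omega$ gives
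\begin{equation}\label{turn}
M^l(e^{i\pi}r)=q^{n_l}M^l(r),\qquad n_l=n_l(\m)=\sum_{|\gamma|\le R_l}m_\gamma .
\end{equation}

Near the circle $|r|=R_l$ we use the coordinate $r=R_le^{i\phi}$. Thus $M^{l-1}$ is defined on the side $\im\phi>0$ and $M^l$ on the side $\im\phi<0$. The next lemma says that these two functions differ by integrals over caps of angular radius $\phi$ about the points of $B$ of length $R_l$. It also says that each cap sweeps out the whole sphere when $\phi$ increases by $\pi$.

\begin{lem}\label{caps}
The following holds for all small $\delta>0$, depending only on $B$ and $\rho$, and for $1\le l\le L$. For each $\gamma\in B$ with $|\gamma|=R_l$ there is a controlled function $C_\gamma$ on the strip $0<\im\phi<\delta$, with these properties.
\begin{enumerate}
\item[(i)] $M^{l-1}(\phi)=q^{-n_{l-1}}C_\gamma(\phi+\pi)-(-1)^dC_\gamma(\phi)$.
\item[(ii)] $\phi^{-\alpha m_\gamma}C_\gamma(\phi)$ extends to a controlled function on $|\phi|<\delta$. In particular, $C_\gamma$ continues to the universal cover of $0<|\phi|<\delta$, where $C_\gamma(e^{2\pi i}\phi)=q^{2m_\gamma}C_\gamma(\phi)$.
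\item[(iii)] On the sector $-\pi<\arg\phi<2\pi$ of this cover there is a controlled function $U$ such that
\begin{align}
M^{l-1}&=U,&&0<\arg\phi<\pi,\label{U0}\\
M^l&=U+\sum_{|\gamma|=R_l}(q^{m_\gamma}-1)C_\gamma,&&-\pi<\arg\phi<0,\label{U1}\\
M^l&=U-(-1)^d\sum_{|\gamma|=R_l}(q^{-m_\gamma}-1)C_\gamma,&&\pi<\arg\phi<2\pi.\label{U2}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
We take $\delta$ so small that $R_{j}<R_{j+1}e^{-2\delta}$ for $0\le j\le L$. Write $R=R_l$, and suppose first that $d\ge2$. Use \eqref{k} with $e=\gamma/R$ and $r=Re^{i\phi}$. On the convex domain
\[
\mathcal W=\{(\phi,\theta)\in\C^2:|\im\theta|<\im\phi<\delta\}
\]
we have $R_{l-1}<|a|,|b|<R$. So the integrand $u(k)\prod_{\gamma'\in B}|k-\gamma'|^{\alpha m_{\gamma'}}$ continues holomorphically to $\mathcal W$. Average it over the unit vectors $e'\perp e$, multiply by $\sin^{d-2}\theta\big/\int_0^\pi\sin^{d-2}$, and call the result $f(\phi,\theta)$. Then $|f|\le K^{1+|\m|}\sup|u|$ on all of $\mathcal W$, and
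\begin{gather*}
M^{l-1}(\phi)=\int_0^\pi f(\phi,\theta)\,d\theta,\qquad f(\phi,-\theta)=(-1)^df(\phi,\theta),\\
f(\phi+\pi,\theta+\pi)=(-1)^dq^{n_{l-1}}f(\phi,\theta).
\end{gather*}
The last identity holds because the shift fixes $a$, $b$ and $k$, and multiplies $r^\alpha$ by $q$. Define
\[
C_\gamma(\phi)=\int_0^\phi f(\phi,\theta)\,d\theta=\phi\int_0^1f(\phi,\tau\phi)\,d\tau .
\]
This is a controlled function on the strip. As $f$ is bounded, Cauchy's theorem gives
\[
C_\gamma(\phi+\pi)=\Big(\int_0^\pi+\int_\pi^{\pi+\phi}\Big)f(\phi+\pi,\theta)\,d\theta=M^{l-1}(\phi+\pi)+(-1)^dq^{n_{l-1}}C_\gamma(\phi).
\]
Together with \eqref{turn}, this proves (i).

For $|\phi|,|\theta|\le\delta$, the point $k$ lies in a small complex neighborhood of $\gamma$. There $u$ and all the factors with $\gamma'\ne\gamma$ are holomorphic. The remaining factor is the $m_\gamma$-th power of
\begin{equation}\label{own}
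R^\alpha\big(1-e^{i(\phi+\theta)}\big)^{\alpha/2}\big(1-e^{i(\phi-\theta)}\big)^{\alpha/2}.
\end{equation}
For $\theta=\tau\phi$, the expression \eqref{own} is $\phi^\alpha(1-\tau^2)^{\alpha/2}$ times a function holomorphic in $|\phi|<\delta$ and bounded uniformly in $\tau\in[0,1]$. This proves (ii). Formula \eqref{own} also shows that $f$ is continuous on the part of $\overline{\mathcal W}$ where $|\phi|,|\theta|\le\delta$.

For (iii) we compare the integrands of $M^{l-1}$ and $M^l$ at a fixed $\omega\in S^{d-1}$. The function $u$ and the factors with $|\gamma'|\ne R$ are holomorphic in the disc $|\phi|<\delta$. Let $|\gamma|=R$, and let $\theta\in[0,\pi]$ be the angle between $\omega$ and $\gamma$. In each of the half-discs $\pm\im\phi>0$, the continuation of $|r\omega-\gamma|^\alpha$ is
\[
(2Rr)^{\alpha/2}(\cos\phi-\cos\theta)^{\alpha/2},
\]
with principal powers. Consider its two boundary values at a real $\phi$. They agree if $\theta\ge|\phi|$. If $\theta<|\phi|$, then $\cos\phi-\cos\theta<0$. Since $\im\cos\phi=-\sin(\re\phi)\sinh(\im\phi)$, the value from below is then $q$ times the value from above if $\phi>0$, and $q^{-1}$ times that value if $\phi<0$.

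For small $\delta$ the caps $\{\theta<|\phi|\}$ belonging to different $\gamma$ are disjoint. The contribution of one cap to the boundary value of $M^{l-1}$ is $\int_0^{|\phi|}f(\phi,\theta)\,d\theta$. This equals $C_\gamma(\phi)$ when $\arg\phi=0$, and $-(-1)^dC_\gamma(\phi)$ when $\arg\phi=\pi$. Hence the three definitions of $U$ given by \eqref{U0}--\eqref{U2} match continuously along these two rays, and Morera's theorem proves (iii).

If $d=1$, let $C_\gamma$ be one half of the continued integrand of $M^{l-1}$ at $\omega=\gamma/R$. The term with $\omega=-\gamma/R$ is then $q^{-n_{l-1}}C_\gamma(\phi+\pi)$, which gives (i). The proofs of (ii) and (iii) apply with $\theta=0$, each cap being a single point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separation}]
{\bf Step 1. Convergence.} We use the functions above only on the following connected open sets, which are relatively compact in their domains.
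\begin{itemize}
\item $M^0$ is used on $|r|<R_1e^{-\delta/8}$. For $l\ge1$, $M^l$ is used on $\{R_le^{\delta/8}<|r|<R_{l+1}e^{-\delta/8},\ |\arg r|<4\}$.
\item $U$ and $C_\gamma$ are used on $\Sigma=\{\delta/4<|\phi|<\delta/2,\ -3\pi/4<\arg\phi<7\pi/4\}$.
\item $C_\gamma$ is also used on $\mathcal R=\{|\re\phi|<4,\ \delta/4<\im\phi<\delta/2\}$.
\end{itemize}
For any holomorphic $F$,
\[
\binom DpF(r)=[\xi^p]\,(1+\xi)^{d/\alpha}F\big((1+\xi)^{1/\alpha}r\big).
\]
By Cauchy's estimate there is a single $K$ such that $|\binom DpF|\le K^{1+|\m|+p}\sup|u|$ for each function $F$ in the list, on the set indicated. Take $\varepsilon=1/(2K)$. For a bounded function $c$ on the set of multi-indices, let
\[
F[c]=\sum_{\m,p}c(\m)\binom DpF_{\m,p},
\]
where $F_{\m,p}$ is $F$ built from $(\m,u_{\m,p})$. These series converge normally. For fixed $l$ and $j\ge1$, put
\[
C^{(j)}[c]=\sum_{|\gamma|=R_l}C_\gamma\big[c\,\mathbf 1_{\{m_\gamma=j\}}\big].
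\]
The operator $D=(d-i\partial_\phi)/\alpha$ commutes with translations in $\phi$ and with analytic continuation. So \eqref{turn} and the identities of Lemma \ref{caps} can be summed term by term.

\medskip
{\bf Step 2. Crossing a radius.} We claim that if one of $M^{l-1}[c]$, $M^l[c]$ vanishes identically, then so does the other, and $C^{(j)}[c]=0$ on $\Sigma$ and on $\mathcal R$ for all $j\ge1$.

If $M^{l-1}[c]=0$, then $U[c]=0$ on $\Sigma$ by \eqref{U0}. For $\phi\in\Sigma$ with argument near $-\pi/2$, the left side of \eqref{U1} at $\phi$ is the left side of \eqref{U2} at $e^{2\pi i}\phi$. Comparing the right sides, we obtain
\[
\sum_{j\ge1}(q^j-1)\big(1-(-1)^dq^j\big)C^{(j)}[c]=0 .
\]
If instead $M^l[c]=0$, then the summed right sides of \eqref{U1} and \eqref{U2} vanish on open subsets of $\Sigma$, hence on all of $\Sigma$. Subtracting them, we obtain
\[
\sum_{j\ge1}(q^j-1)\big(1-(-1)^dq^{-j}\big)C^{(j)}[c]=0 .
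\]
In both cases $\sum_j\beta_jC^{(j)}[c]=0$ on $\Sigma$, with coefficients $\beta_j$ that are bounded and nonzero. By Lemma \ref{caps}(ii) and $|q|=1$, this series converges normally on the whole universal cover of $\delta/4<|\phi|<\delta/2$, so it vanishes there. Thus
\[
\sum_{j\ge1}\beta_jq^{2jn}C^{(j)}[c](\phi)=0\qquad\text{for all }n\in\Z,\ \phi\in\Sigma .
\]
Multiply by $q^{-2j_0n}$, average over $1\le n\le N$, and let $N\to\infty$. Since the numbers $q^{2j}$ are distinct, dominated convergence gives $C^{(j_0)}[c]=0$ on $\Sigma$. The same holds on $\mathcal R$, which overlaps the part $0<\arg\phi<\pi$ of $\Sigma$. Now \eqref{U0} and \eqref{U1} show that $M^{l-1}[c]$ and $M^l[c]$ each coincide with $U[c]$ on an open set. The claim follows.

\medskip
{\bf Step 3. Counting exponents.} Let $\mathcal I$ be the linear space of bounded $c$ with $M^0[c]=0$. It contains $1$ by \eqref{hyp}, and it is closed under bounded pointwise limits. By Step 2, for any $l$ we have $c\in\mathcal I$ if and only if $M^l[c]=0$. Hence \eqref{turn} shows that $c\in\mathcal I$ implies $cq^{-n_l}\in\mathcal I$. For $1\le l\le L$ and $j\ge1$ put
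\[
\nu_{l,j}(\m)=\#\{\gamma\in B:|\gamma|=R_l,\ m_\gamma=j\}.
\]
Sum Lemma \ref{caps}(i) over the $\gamma$ counted here. For $c\in\mathcal I$ and $\phi$ near $3i\delta/8$, Step 2 gives
\[
M^{l-1}[c\,\nu_{l,j}](\phi)=C^{(j)}[cq^{-n_{l-1}}](\phi+\pi)-(-1)^dC^{(j)}[c](\phi)=0.
\]
So $c\,\nu_{l,j}\in\mathcal I$. It follows that $\mathcal I$ contains all polynomials in the $\nu_{l,j}$. Each $\nu_{l,j}$ takes finitely many values, so $\mathcal I$ contains the indicator of any joint level set of finitely many of them. An orbit of $\mathfrak S$ is a joint level set of all the $\nu_{l,j}$. Its indicator is therefore a bounded pointwise limit of elements of $\mathcal I$, and belongs to $\mathcal I$.
\end{proof}

\section{From spherical means to principal minors.}\label{sec:minors}

We need two standard algebraic facts.

\begin{lem}\label{powers}
Let $s$ be irrational. Let $f_1,\dots,f_N$ be pairwise non-proportional rational functions on $\C^n$ which are regular and positive at $0$. Then the germs $f_1^s,\dots,f_N^s$ at $0$ are linearly independent.
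\end{lem}

\begin{proof}
Restricting to a generic line through $0$, we may assume $n=1$. Take a nontrivial relation with the fewest terms, involving $f_1$ and $f_2$, say. At some point of $\C$ their orders $o_1,o_2$ differ. Continuation along a loop around this point alone multiplies $f_i^s$ by $e^{2\pi iso_i}$. Combining the new relation with the old one, we eliminate $f_1^s$ but not $f_2^s$. This is a shorter relation, a contradiction.
\end{proof}

For finite $A\subset\Lambda_V$ let $\Phi_V^A(\zeta)=\det\big(T_V[A]+\diag(\zeta_\gamma)_{\gamma\in A}\big)$. The coefficient of $\prod_{\gamma\in A\setminus X}\zeta_\gamma$ in this polynomial is $\det T_V[X]$.

\begin{lem}\label{irred}
If $A$ is connected in the graph of $V$, then $\Phi_V^A$ is irreducible.
\end{lem}

\begin{proof}
The polynomial has degree one in each variable. The two factors in a nontrivial factorization therefore depend on complementary sets of variables $A_1$ and $A_2$. For $x\in A_1$ and $y\in A_2$, comparison of coefficients gives $\det T_V[\{x,y\}]=\widehat V(0)^2$, that is, $\widehat V(x-y)=0$. So $A$ is disconnected.
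\end{proof}

\begin{prop}\label{minors}
Let $\alpha$ be irrational and $V,W\in\cP$. Suppose that $I_n^V(\lambda)=I_n^W(\lambda)$ for all $n\ge0$ and $\lambda<\min\{E_V,E_W\}$. Then there is an orthogonal map $O$ with $OG_V=G_W$ and $\det T_V[X]=\det T_W[OX]$ for all finite $X\subset G_V$.
\end{prop}

\begin{proof}
Fix $\rho$ and put $B=\{\gamma\in\Lambda_V\cup\Lambda_W:0<|\gamma|<\rho\}$. We keep the notation of \S\ref{sec:means}.

\medskip
{\bf Step 1. Freeing the diagonal entries.} For $k\in\Omega$ and $\zeta\in\C^B$, let $H'(k,\zeta)$ be the sum of $T_V[\Lambda_V\setminus\{0\}]$ and the diagonal matrix with entries $\zeta_\gamma$ for $|\gamma|<\rho$ and $z_\gamma(k)$ for $|\gamma|\ge\rho$. For large $E>0$ put
\[
g_V(k,\zeta)=E+\widehat V(0)-v^*(H'(k,\zeta)+E)^{-1}v,
\]
and define $g_W$ in the same way. For small real $k$, the substitution $\zeta_\gamma=|k-\gamma|^\alpha$ turns $g_V$ into $h_V(k,-E)$.

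Each $z_\gamma$ is bounded on $\Omega$, and $z_\gamma/|\gamma|^\alpha\to1$ uniformly on $\Omega$ as $|\gamma|\to\infty$. So for large $E$ we have $|z_\gamma+E|\ge E/2$ on $\Omega$ for all $|\gamma|\ge\rho$. By a Neumann series, $g_V$ is holomorphic for $k\in\Omega$ and $\max|\zeta_\gamma|<E/2$, and there $|g_V/E-1|\le C/E$. The same is true of $g_W$. Expand
\[
(g_V/E-1)^p-(g_W/E-1)^p=\sum_{\m}u_{\m,p}(k)\,\zeta^{\m}.
\]
By Cauchy's estimate, $|u_{\m,p}|\le2(C/E)^p(2/E)^{|\m|}\le2\varepsilon^{|\m|+p}$ once $E$ is large. The left side of \eqref{hyp} is an even holomorphic function of $r$ near $0$, and its coefficient of $r^{2n}$ is
\begin{align*}
\sum_{p\ge0}\binom{s_n}p[r^{2n}]\Big\langle\Big(\frac{h_V(r\omega,-E)}E-1\Big)^p-\Big(\frac{h_W(r\omega,-E)}E-1\Big)^p\Big\rangle&\\
=E^{-s_n}\big(I_n^V(-E)-I_n^W(-E)\big)&=0 .
\end{align*}
Hence Proposition \ref{separation} applies, and we evaluate its conclusion at $r=0$. There $D$ acts as multiplication by $s_0=d/\alpha$, and
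\[
\sum_p\binom DpM_{\m}u_{\m,p}(0)=E^{-s_0}\prod_{\gamma\in B}|\gamma|^{\alpha m_\gamma}\cdot[\zeta^{\m}]\big(g_V(0,\zeta)^{s_0}-g_W(0,\zeta)^{s_0}\big).
\]
The product over $\gamma$ is constant on each orbit. So the Taylor coefficients of $g_V(0,\zeta)^{s_0}-g_W(0,\zeta)^{s_0}$ sum to zero over each orbit. Writing $(\sigma\zeta)_\gamma=\zeta_{\sigma\gamma}$, we conclude that near $\zeta=0$
\begin{equation}\label{symm}
\sum_{\sigma\in\mathfrak S}g_V(0,\sigma\zeta)^{s_0}=\sum_{\sigma\in\mathfrak S}g_W(0,\sigma\zeta)^{s_0}.
\end{equation}

\medskip
{\bf Step 2. Removing the symmetrization.} Let $A_V=\{\gamma\in\Lambda_V:|\gamma|<\rho\}$. Introduce a further variable $\zeta_0$, and let $\mathfrak S$ fix the index $0$. Take the Schur complement in two stages, eliminating first the indices $|\gamma|\ge\rho$. This gives a matrix $K_E=T_V[A_V]+\cO(1/E)$, independent of $\zeta$, such that
\begin{equation}\label{ratio}
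\zeta_0+g_V(0,\zeta)=\frac{\det\big(K_E+\diag(\zeta_\gamma+E)\big)}{\det\big((K_E+\diag(\zeta_\gamma+E))[A_V\setminus\{0\}]\big)} .
\end{equation}
So all the functions $g_V(0,\sigma\zeta)$ and $g_W(0,\sigma\zeta)$ are rational. Group them by proportionality. They are positive at $\zeta=0$, so terms from the same side of \eqref{symm} cannot cancel within a group. By Lemma \ref{powers}, the group of $g_W(0,\zeta)$ therefore contains some $g_V(0,\sigma\zeta)$. Setting $\zeta=0$ in \eqref{symm} shows that the constant of proportionality is $1$. Thus $g_V(0,\sigma\zeta)=g_W(0,\zeta)$ as rational functions.

As $\mathfrak S$ is finite, one $\sigma$ works for a sequence $E\to\infty$. Use \eqref{ratio} for $V$ and $W$, replace every $\zeta_\gamma$ (including $\zeta_0$) by $\zeta_\gamma-E$, and pass to the limit. We obtain
\begin{equation}\label{limit}
\frac{\Phi_V^{A_V}(\sigma\zeta)}{\Phi_V^{A_V\setminus\{0\}}(\sigma\zeta)}=\frac{\Phi_W^{A_W}(\zeta)}{\Phi_W^{A_W\setminus\{0\}}(\zeta)} .
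\end{equation}
Let $A_V^\circ$ be the component of $0$ in the graph of $V$ restricted to $A_V$, and define $A_W^\circ$ likewise. The other components cancel in \eqref{limit}. The remaining numerators are irreducible by Lemma \ref{irred}, and they involve $\zeta_0$ while the denominators do not. Hence both fractions are then in lowest terms, and the numerators are proportional. Their top coefficients are $1$, so $\Phi_V^{A_V^\circ}(\sigma\zeta)=\Phi_W^{A_W^\circ}(\zeta)$. This means that $\sigma A_V^\circ=A_W^\circ$ and
\begin{equation}\label{equal}
\det T_V[X]=\det T_W[\sigma X]
\end{equation}
for all $X\subset A_V^\circ$.

\medskip
{\bf Step 3. Letting $\rho\to\infty$.} The sets $A_V^\circ$ and $A_W^\circ$ increase to $G_V$ and $G_W$. Each sphere about $0$ contains finitely many lattice points. A diagonal argument therefore gives a length-preserving bijection $\sigma:G_V\to G_W$ satisfying \eqref{equal} for all finite $X\subset G_V$.

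\medskip
{\bf Step 4. Linearity of $\sigma$.} This is an instance of the known fact that isomorphisms between connected locally finite Cayley graphs of lattices are affine (see \cite{MMV}); we give the short argument. We may assume $G_V\ne\{0\}$. The minors of orders one and two give $|\widehat W(\sigma x-\sigma y)|=|\widehat V(x-y)|$. Choose $\tau>0$ so small that the finite symmetric set $S_V=\{s\ne0:|\widehat V(s)|\ge\tau\}$ generates $G_V$. Define $S_W$ with the same $\tau$. For every $x$, the map $s\mapsto\sigma(x+s)-\sigma(x)$ is a bijection from $S_V$ to $S_W$. Since $S_W=-S_W$,
\[
\sum_{s\in S_V}\big(\sigma(x+s)-\sigma(x)\big)=0 .
\]
Thus $\sigma$ is harmonic on the Cayley graph of $(G_V,S_V)$. For $s\in S_V$, the function $\sigma(\,\cdot+s)-\sigma(\cdot)$ is harmonic and takes finitely many values. By the maximum principle it is constant. As $\sigma(0)=0$, the map $\sigma$ is additive. An additive map that preserves lengths preserves inner products, so $\sigma$ extends to an orthogonal map $O$ of $\R^d$.
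\end{proof}

\section{Principal minors of Toeplitz matrices.}\label{sec:toeplitz}

Let $V\in\cP$ be nonconstant, and write $T=T_V$ and $G=G_V$. A \emph{cut} of a set $A\subset G$ is a partition $A=X\sqcup Y$ with $|X|,|Y|\ge2$ such that $T[X,Y]$ has rank at most one. We use the following theorem.

\begin{thm}[Loewy \cite{Loe}]\label{loewy}
Let $T_1,T_2$ be $n\times n$ matrices over a field, $n\ge4$, with equal corresponding principal minors. Suppose that $T_1$ is irreducible. Suppose also that for every partition of the indices into sets $X,Y$ with $|X|,|Y|\ge2$, one of $T_1[X,Y]$, $T_1[Y,X]$ has rank at least two. Then $T_2$ or its transpose is conjugate to $T_1$ by an invertible diagonal matrix.
\end{thm}

For $T_1=T[A]$, the last two hypotheses say that $A$ is connected and has no cut. The two tools on cuts used below, submodularity and the replacement of one side by a single index, are familiar from the finite theory; see \cite{CGGR}.

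\begin{lem}\label{cuts}
If $G$ has a cut, then $G=\Z\gamma_1$ for some $\gamma_1$, and $\widehat V(n\gamma_1)=c\beta^{n-1}$ for all $n\ge1$, with constants $c\ne0$ and $\beta\in\C$.
\end{lem}

\begin{proof}
For $X\subset G$ let $\rk X$ be the rank of $T[X,G\setminus X]$. This number is unchanged by taking complements, and it is at least one if $\emptyset\ne X\ne G$. Moreover,
\begin{equation}\label{submod}
\rk(X\cap X')+\rk(X\cup X')\le\rk X+\rk X'.
\end{equation}
Indeed, for a finite Hermitian matrix with standard basis $(e_x)$, the number $\rk X+|X|$ is the dimension of the span of $\{e_x,Te_x:x\in X\}$, which satisfies this inequality. The infinite case follows by exhaustion.

We first show that $\rk X\ge2$ if $2\le n=|X|<\infty$. Suppose not, and let $\mathcal T$ be the span of the functions $e^{i\gamma\cdot x}$, $\gamma\in X$. The condition $Vf\in\mathcal T$ imposes at most one linear constraint on $f\in\mathcal T$. Hence there is $f\ne0$ with $f,Vf,\dots,V^{n-1}f\in\mathcal T$. In particular, $V$ is a.e.\ a quotient of trigonometric polynomials. Being nonconstant, it takes no value on a set of positive measure. So these $n$ functions are independent and form a basis of $\mathcal T$. For distinct $\gamma,\gamma'\in X$ we thus have polynomials $P_1,P_2$ with
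\[
e^{i\gamma\cdot x}=P_1(V(x))f(x),\qquad e^{i\gamma'\cdot x}=P_2(V(x))f(x)\qquad\text{a.e.}
\]
Choose a period $\ell$ with $(\gamma-\gamma')\cdot\ell\ne0$. For a.e.\ $x$, the function $t\mapsto V(x+t\ell)$ agrees a.e.\ with a bounded quotient of trigonometric polynomials, hence with a real-analytic periodic function $y(t)$. By continuity $P_2(y(t))$ never vanishes, and
\[
e^{i(\gamma-\gamma')\cdot(x+t\ell)}=P_1(y(t))/P_2(y(t)).
\]
At a maximum of $y$ the right side has derivative zero and the left side does not. This is a contradiction.

Now let $G=X\sqcup Y$ be a cut. By the above, both parts are infinite. The operator $T[X,Y]$ is bounded and has rank one, so its entries are square summable. Hence $X\triangle(X+s)$ is finite whenever $\widehat V(s)\ne0$. The elements $s$ with this finiteness property form a group, so all $s\in G$ have it. If $G\cong\Z^n$ with $n\ge2$, the indicator of $X$ is then constant outside a large cube, which is impossible. So we may identify $G$ with $\Z$, and assume that $X$ differs from the positive integers by a finite set.

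In this situation $|X\setminus(X+1)|=|(X+1)\setminus X|+1$. Applying \eqref{submod} to $X$ and $Y+1$ gives
\[
\rk\big(X\setminus(X+1)\big)+\rk\big((X+1)\setminus X\big)\le2 .
\]
If $(X+1)\setminus X$ were nonempty, the left side would be at least $2+1$. Hence $X+1\subset X$, and $X$ is a half-line. The Hankel matrix $(\widehat V(i+j))_{i\ge1,j\ge0}$ therefore has rank one. The relations $\widehat V(n+1)^2=\widehat V(n)\widehat V(n+2)$, $n\geq1$, force $\widehat V(1)\ne0$. The relations $\widehat V(1)\widehat V(n+1)=\widehat V(2)\widehat V(n)$ then give the stated form.
\end{proof}

\begin{lem}\label{finite}
If $G$ has no cut, then every finite connected $F\subset G$ with $|F|\ge4$ lies in a finite connected set that has no cut.
\end{lem}

\begin{proof}
Call a finite connected set $A\supset F$ \emph{good} if no cut of $A$ has at least two points of $F$ on each side. Good sets exist. Otherwise we could exhaust $G$ by finite connected sets having such cuts, and a pointwise limit of these partitions would be a cut of $G$.

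Let $A$ be a good set of least cardinality, and suppose that it has a cut $X\sqcup Y$. We may assume $|X\cap F|\le1$. Choose $x\in X$ with a neighbor in $Y$, taking $x\in F$ if $X$ meets $F$. This is possible because $A$ and $F$ are connected. All rows of $T[X,Y]$ are multiples of row $x$, so the set $A'=Y\cup\{x\}\supset F$ is connected. For the same reason, any cut $X'\sqcup Y'$ of $A'$ with $x\in X'$ extends to the cut $(X'\cup X)\sqcup Y'$ of $A$, and both divide $F$ in the same way. So $A'$ is good and smaller than $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toeplitz}]
The minors of orders one and two give $\widehat V(0)=\widehat W(0)$ and $|\widehat V|=|\widehat W|$. So $V$ and $W$ have the same graph and the same group $G$, and we may assume $G\ne\{0\}$. Translating $V$ conjugates $T_V$ by a diagonal matrix. Replacing $V(x)$ by $V(-x)$ transposes $T_V$, that is, it conjugates the Fourier coefficients. Neither operation changes the principal minors.

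Suppose first that $G$ has a cut for $T_V$ and also has one for $T_W$. By Lemma \ref{cuts}, $\widehat V(n\gamma_1)=c\beta^{n-1}$ and $\widehat W(n\gamma_1)=c'\beta'^{\,n-1}$ for $n\ge1$. After translations we may assume $c,c'>0$, so that $c=c'$ and $|\beta|=|\beta'|$. The minor on $\{0,\gamma_1,2\gamma_1\}$ gives $\re\beta=\re\beta'$. Hence $\beta'=\beta$ or $\beta'=\bar\beta$, which is the assertion.

Otherwise, by symmetry, we may assume that $G$ has no cut for $T_V$. Exhaust $G$ by increasing finite connected sets $F_i\ni0$. By Lemma \ref{finite} and Theorem \ref{loewy}, each $T_W[F_i]$ is diagonally conjugate to $T_V[F_i]$ or to its transpose. After reflecting $V$ if necessary, the first alternative holds for infinitely many $i$. By connectedness, the conjugating matrix is unique once its entry at $0$ is set equal to $1$. So these matrices are compatible, and there is $\chi:G\to\C\setminus\{0\}$ with $\chi(0)=1$ and
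\[
\widehat W(s)=\frac{\chi(x+s)}{\chi(x)}\widehat V(s),\qquad x,s\in G .
\]
When $\widehat V(s)\ne0$, this gives $\chi(x+s)=\chi(x)\chi(s)$ and $|\chi(s)|=1$. Such $s$ generate $G$, so $\chi$ is a character. Thus $\chi(s)=e^{is\cdot x_0}$ for some $x_0\in\R^d$, and $W(x)=V(x+x_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{sec:proof}

{\bf Proof of part (a):} We have $s_n-n=s_0+n\kappa$ with $\kappa>0$. Insert the Taylor series of $\cA_n$ at $E_V$ into \eqref{NA}. By the bounds in Proposition \ref{bottom}, the resulting double series converges absolutely for small $\eta$. Hence, as $\eta\downarrow0$,
\[
N_V(E_V+\eta)=v_d\sum_{n\kappa+j<J}\frac d{d+2n}\frac{\cA_n^{(j)}(E_V)}{j!}\,\eta^{s_0+n\kappa+j}+\cO(\eta^{s_0+J}).
\]
The function $N_V$ grows polynomially, and $e^{tE_V}\cZ_V(t)=t\int_0^\infty e^{-t\eta}N_V(E_V+\eta)\,d\eta$. Integrating term by term and dividing by \eqref{p0}, we obtain \eqref{expansion} with
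\begin{equation}\label{coeff}
b^{(\alpha)}_{n,j}(V)=\frac d{d+2n}\,\frac{\Gamma(1+s_0+n\kappa+j)}{\Gamma(1+s_0)}\,\frac{\cA_n^{(j)}(E_V)}{j!}.
\end{equation}

\medskip
{\bf Proof of part (b):} Since $H_\alpha$ commutes with rigid motions, (iv) implies (i). By uniqueness of the Laplace transform, (i) implies (ii).

Assume (ii). Then $E_V=\inf\{N_V>0\}=E_W$, and $e^{tE_V}(\cZ_V-\cZ_W)$ decays exponentially. As $\kappa$ is irrational, the exponents $n\kappa+j$ in \eqref{expansion} are distinct, and (iii) follows.

Assume (iii). By \eqref{coeff}, $\cA_n^V$ and $\cA_n^W$ have the same Taylor series at $E_V$, so they coincide on $(-\infty,E_V]$. By \eqref{IA}, $I_n^V=I_n^W$ for all $n$. Let $O$ be given by Proposition \ref{minors}, and put $\widetilde W(x)=W(Ox)$. The Fourier coefficient of $\widetilde W$ at $\gamma$ is $\widehat W(O\gamma)$, and all its frequencies lie in $G_V$. So $\widetilde W$ is periodic for the lattice of $V$, and $T_{\widetilde W}$ and $T_V$ have the same principal minors on $G_V$. Both matrices are direct sums of identical blocks over the cosets of $G_V$, so all their principal minors agree. Theorem \ref{toeplitz} gives $W(Ox)=V(\pm x+x_0)$, which is (iv). \qed

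\begin{rmk}
The first coefficient has a simple form. If $\psi\ge0$ is the periodic ground state, then $\mu(E_V)=1+\|(H'(0)-E_V)^{-1}v\|^2$ gives
\[
b_{0,0}^{(\alpha)}(V)=\mu(E_V)^{d/\alpha}=\left(\frac{|Q|\int_Q\psi^2}{\big(\int_Q\psi\big)^2}\right)^{d/\alpha}.
\]
So for every $0<\alpha<2$ we have $b_{0,0}^{(\alpha)}(V)\ge1$, with equality only for constant $V$.
\end{rmk}

\section{Extension to rational orders and relativistic processes.}\label{sec:rel}

When the quasi-momentum is known, there is no average over spheres, and we can circle the branch points one at a time.

\begin{proof}[Proof of Theorem \ref{floquet}]
We drop the constant $-m$. Choose $k_0\notin\Lambda$ in the given open set. Choose a unit vector $\omega$ with $\omega\cdot\gamma\ne0$ for all $\gamma\in\Lambda\setminus\{0\}$ and, if $d\ge2$, parallel to none of the vectors $k_0-\gamma$. At $k=k_0+w\omega$ the Floquet matrix is
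\[
\diag(z_\gamma(w))+T_V,\qquad z_\gamma=P_\gamma^{\alpha/2},\qquad P_\gamma(w)=(k_0+w\omega-\gamma)^2+m^{2/\alpha}.
\]
The roots of $P_\gamma$ have real part $(\gamma-k_0)\cdot\omega$ and modulus at least $|\gamma-k_0|$. So they form a closed discrete subset of $\C$ not containing $0$, and different $\gamma$ have different roots. The roots are simple, unless $d=1$ and $m=0$, when they are double.

Let $A\subset\Lambda$ be finite. Take a loop based at $w=0$ that winds once around one root of $P_\gamma$ for each $\gamma\in A$, and has winding number zero around all other roots. Continuation along it fixes $z_\gamma$ for $\gamma\notin A$. For $\gamma\in A$ it multiplies $z_\gamma$ by a number $q_*$, equal to $e^{i\pi\alpha}$ for simple roots and to $e^{2\pi i\alpha}$ for double roots. Our hypothesis on $(d,\alpha,m)$ gives $q_*\ne1$.

Near the loop, $z_\gamma(w)/|\gamma|^\alpha\to1$ uniformly as $|\gamma|\to\infty$. By H\"older's inequality for Schatten norms, the $n$-th term of the Dyson series of $e^{-t(\diag(z_\gamma)+T_V)}$ has trace norm at most
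\[
\frac{(t\|V\|_\infty)^n}{n!}\sum_\gamma e^{-t\re z_\gamma}.
\]
So the trace of this semigroup continues holomorphically along the loop. The traces for $V$ and $W$ agree for small real $w$, hence also after continuation. Write $K_V=\diag(z_\gamma(0))+T_V$ and $\Delta_A=(q_*-1)\diag(z_\gamma(0)\mathbf 1_A(\gamma))$. We have shown that
\[
\Tr\big(e^{-t(K_V+\Delta_A)}-e^{-tK_V}\big)=\Tr\big(e^{-t(K_W+\Delta_A)}-e^{-tK_W}\big),\qquad t>0.
\]

By Duhamel's formula, the operators in parentheses have trace norm at most $Cte^{Ct}$. For large $E$, the Laplace transform of the left side is the logarithmic derivative in $E$ of
\[
\det\big(1+\Delta_A(K_V+E)^{-1}\big)=\sum_{X\subset A}\prod_{\gamma\in X}\big((q_*-1)z_\gamma(0)\big)\,\det\big((K_V+E)^{-1}[X]\big).
\]
This determinant tends to $1$ as $E\to\infty$, so it is the same for $V$ and $W$. By induction on $|A|$, the resolvents $(K_V+E)^{-1}$ and $(K_W+E)^{-1}$ have equal principal minors. Equality of principal minors survives multiplication by a scalar and addition of a common diagonal matrix. Since $E-E^2(K_V+E)^{-1}\to K_V$ entrywise as $E\to\infty$, and likewise for $W$, the matrices $T_V$ and $T_W$ have equal principal minors. Theorem \ref{toeplitz} completes the proof.
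\end{proof}

\end{document}
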